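\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\dS}{\dot S^1}
\newcommand{\Def}{\mathcal D_G}

\title{A maximum principle proof of stability for the\\
Folland-Stein inequality on H-type groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Z.~Yang's theorem that the sharp $L^2$ Folland-Stein inequality on an H-type group has only the standard extremals and satisfies a global Bianchi-Egnell estimate. The proof applies the maximum principle in the space of bubble parameters. It uses neither concentration compactness nor nondegeneracy of the bubble, and it gives the explicit stability constant $10^{-6}Q^{-5}$, where $Q$ is the homogeneous dimension. Nondegeneracy follows from the same computation.
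\end{abstract}

\section{Introduction and main results}

Fix an H-type group $G$ in the sense of Kaplan \cite{Kaplan}. Thus $G=V\times Z$, where $V$ and $Z$ are Euclidean spaces of dimensions $m\geq2$ and $n\geq1$, and
\[
(x,t)(y,w)=(x+y,\ t+w+[x,y]/2).
\]
The bracket $V\times V\to Z$ is bilinear and skew, and the maps $J_t$ given by $\ip{J_tx}{y}=\ip{t}{[x,y]}$ satisfy $J_t^2=-|t|^2\mathrm I$. Let $J_1,\ldots,J_n$ correspond to an orthonormal basis of $Z$. By polarization,
\begin{equation}\label{eq:orth}
x,\ J_1x,\ \ldots,\ J_nx\quad\text{are orthogonal vectors of length }|x|.
\end{equation}
No other algebraic information about $G$ will be needed. We use the left-invariant operators
\[
X_i=\partial_{x_i}+\frac12\sum_{k=1}^n(J_kx)_i\,\partial_{t_k},\qquad
\nabla_G=(X_1,\ldots,X_m),\qquad \Delta_G=\sum_{i=1}^mX_i^2,
\]
the dilations $\delta_\lambda(x,t)=(\lambda x,\lambda^2t)$, and the exponents
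\[
Q=m+2n\geq4,\qquad h=\frac Q2\geq2,\qquad p=\frac{2Q}{Q-2}\in(2,4].
\]
Functions are real-valued, and integrals over $G$ are taken with respect to $\dd g=\dd x\dd t$. Put $\cE(u,v)=\int_G\ip{\nabla_Gu}{\nabla_Gv}\dd g$ and $\cE(u)=\cE(u,u)$, and let $\dS(G)$ be the completion of $C_c^\infty(G)$ in the norm $\cE^{1/2}$. The Folland-Stein inequality \cite{Folland} states that $\dS(G)\subset L^p(G)$ and
\begin{equation}\label{eq:FS}
\Def(u):=\cE(u)-S_G\norm u_p^2\geq0,\qquad u\in\dS(G),
\end{equation}
where $S_G>0$ denotes the best constant.

For the Euclidean Sobolev inequality, the extremals were found by Aubin and Talenti \cite{Aubin,Talenti}. Bianchi and Egnell \cite{BE} showed that the deficit dominates the squared distance to the extremals. Their method requires nondegeneracy of the linearized operator and compactness of minimizing sequences, and it gives no value for the constant. An explicit constant was obtained in \cite{DEFFL} from a local analysis and rearrangement flows.

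The extremals of \eqref{eq:FS} on the Heisenberg group are due to Jerison and Lee \cite{JL}; see also \cite{FL,HW}, and \cite{IMV,CLZ} for the quaternionic and octonionic groups. Stability on these groups was studied in \cite{Loiudice,LZ}. On the Heisenberg group, Chen, Lu, Tang and Wang \cite{CLTW} used the CR Yamabe flow to reach a constant of the optimal order in the dimension.

On an arbitrary H-type group, write
\[
\begin{gathered}
s=\frac{|x|^2}4,\qquad \rho^4=s^2+|t|^2,\qquad D=(1+s)^2+|t|^2,\qquad U=D^{-(Q-2)/4},\\
\kappa=\frac{m(Q-2)}4,\qquad \mu_\star=(p-1)\kappa=\kappa+m.
\end{gathered}
\]
Besides \eqref{eq:FS}, we take two published facts as our starting point. The bubble $U$ belongs to $\dS(G)$ and solves
\begin{equation}\label{eq:U}
-\Delta_GU=\kappa U^{p-1}
\end{equation}
(Garofalo and Vassilev \cite{GV}), and it is an extremal (Q.~Yang \cite[Theorem~1.2]{QYang}):
\begin{equation}\label{eq:sharp}
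\Def(U)=0.
\end{equation}
For $\theta=(a,\eta)$ in $\Theta=(0,\infty)\times G$, define
\[
(T_\theta u)(g)=a^{-(Q-2)/4}u\bigl(\delta_{a^{-1/2}}(\eta^{-1}g)\bigr),\qquad U_\theta=T_\theta U.
\]
The similarities $T_\theta$ form a group of isometries of $\dS(G)$ and of $L^p(G)$. The identity corresponds to $o=(1,e)$, where $e=(0,0)$. Set
\[
\mathfrak M=\{cU_\theta:c\in\R,\ \theta\in\Theta\},\qquad
d(u)^2=\inf_{z\in\mathfrak M}\cE(u-z).
\]

\begin{theorem}\label{Thm1.1}
On every H-type group, each $u\in\dS(G)$ satisfies
\begin{equation}\label{eq:main}
\Def(u)\geq10^{-6}Q^{-5}\,d(u)^2.
\end{equation}
Furthermore, $\Def(u)=0$ if and only if $u\in\mathfrak M$.
\end{theorem}

With an unspecified constant $c_G>0$, this is the main theorem of Z.~Yang \cite[Theorem~1.1]{ZYang}, whose proof also starts from \eqref{eq:U} and \eqref{eq:sharp}. That proof, the only earlier one known to us, follows the Bianchi-Egnell method. It classifies the extremals, proves compactness of minimizing sequences, and expands the deficit around the nearest bubble. Its longest part establishes the following nondegeneracy statement \cite[Theorem~1.2]{ZYang}, which had been left open in \cite[Remark~1.1]{QYang}.

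\begin{theorem}\label{Thm1.2}
The distributional solutions $v\in\dS(G)$ of $-\Delta_Gv=\mu_\star D^{-1}v$ are precisely the functions
\[
v=D^{-(Q+2)/4}\bigl[c_0(1-\rho^4)+\ip{\xi}{(1+s)x-J_tx}+2\ip\tau t\bigr],
\qquad(c_0,\xi,\tau)\in\R\times V\times Z.
\]
They form the $(m+n+1)$-dimensional space of first derivatives of $U_\theta$ at $\theta=o$.
\end{theorem}

In \cite{ZYang} this is proved by separation of variables, using tensor-valued spherical harmonics, Jacobi polynomials and Clifford analysis. Here Theorem~\ref{Thm1.2} plays no part in the proof of Theorem~\ref{Thm1.1}, and both come from one observation. Write $u=Uf$, keep $f$ fixed, and move the bubble. Then
\begin{equation}\label{eq:idea}
0\leq\Def(U_\theta f)=\int_GU_\theta^2|\nabla_Gf|^2\dd g+\kappa\int_GU_\theta^pf^2\dd g
-S_G\Bigl(\int_GU_\theta^p|f|^p\dd g\Bigr)^{2/p}.
\end{equation}
There is an elliptic operator $\cL$ in the variable $\theta$ with $\cL U_\theta^p=0$ and $\cL U_\theta^2=-(h-1)U_\theta^2$. Hence the right side of \eqref{eq:idea} is strictly superharmonic, apart from an error caused by the power $2/p$. This error is negligible near $o$ once $u$ has been centered. The maximum principle then bounds the value at $o$ from below by a multiple of $\int_GU^2|\nabla_Gf|^2\dd g$, which controls $d(u)^2$. The argument does not distinguish between functions near $\mathfrak M$ and functions far from it.

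Several ingredients have earlier sources. The operator $\cL$ is the Laplace-Beltrami operator of the Damek-Ricci space \cite{DR}, and $U_\theta^p$ is a multiple of Damek's Poisson kernel \cite{Damek}. Centering goes back to Hersch \cite{Hersch}. We use the logarithmic functional of \cite[Section~2]{ZYang}, which is a Busemann barycenter as in \cite{BCG}, but only for compactly supported functions. Frank and Lieb \cite{FL} tested the second variation at a centered minimizer by multiplying it by the coordinate functions of the sphere, and \cite{HW,QYang,ZYang} build on this idea. Our use of \eqref{eq:idea} can be seen as a finite version of their test that applies to any function. Tilting a reference measure is also the basis of stochastic proofs of stability for the logarithmic Sobolev inequality \cite{ELS}. The facts about $\cL$ and centering that we need are proved below.

Section~\ref{Sec2} contains four elementary lemmas on the bubble family. Theorem~\ref{Thm1.1} is proved in Section~\ref{Sec3}, and Theorem~\ref{Thm1.2} in Section~\ref{Sec4}.

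\section{Bubbles, centering and the parameter Laplacian}\label{Sec2}

For smooth $\psi$ and $f\in C_c^\infty(G)$, integration by parts gives
\begin{equation}\label{eq:parts}
\cE(\psi f)=\int_G\psi^2|\nabla_Gf|^2\dd g-\int_Gf^2\psi\,\Delta_G\psi\dd g.
\end{equation}
Every $U_\theta$ solves \eqref{eq:U}. Therefore
\begin{equation}\label{eq:ground}
\cE(U_\theta f)=E(\theta)+\kappa N(\theta),\qquad
E(\theta)=\int_GU_\theta^2|\nabla_Gf|^2\dd g,\quad
N(\theta)=\int_GU_\theta^pf^2\dd g.
\end{equation}
Note that $U^{p-2}=D^{-1}$, and put
\[
\cN(u,v)=\int_GU^{p-2}uv\dd g,\qquad \cN(u)=\cN(u,u),\qquad A=\cN(U)=\int_GU^p\dd g.
\]
By H\"older's inequality, $\cN$ is continuous on $\dS(G)$. Thus \eqref{eq:U} gives $\cE(U,\cdot)=\kappa\cN(U,\cdot)$ on $\dS(G)$. The first lemma is the linearization of \eqref{eq:sharp}; compare \cite[Theorem~1.3]{QYang}.

\begin{lemma}\label{Lem2.1}
Let $u\in\dS(G)$, $c=\cN(u,U)/A$ and $v=u-cU$. Then
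\[
\cE(u)-\kappa\cN(u)\geq\frac2{h+1}\,\cE(v)\geq m\,\cN(v).
\]
\end{lemma}

\begin{proof}
We have $\cN(U,v)=\cE(U,v)=0$, so the left side equals $\cE(v)-\kappa\cN(v)$. Since $p>2$,
\[
\int_G|U+\varepsilon v|^p\dd g=A+\tfrac12p(p-1)\varepsilon^2\cN(v)+o(\varepsilon^2).
\]
By \eqref{eq:sharp}, $S_GA^{2/p}=\cE(U)=\kappa A$. Hence
\[
0\leq\Def(U+\varepsilon v)=\varepsilon^2\bigl(\cE(v)-\mu_\star\cN(v)\bigr)+o(\varepsilon^2),
\]
and so $\cE(v)\geq\mu_\star\cN(v)$. Both claims follow, because $1-\kappa/\mu_\star=m/\mu_\star=2/(h+1)$.
\end{proof}

From now on we write $\theta=(a,\eta)=(a,y,w)$ and regard $\Theta$ as an open subset of the Euclidean space $\R\times V\times Z$. For $g=(x,t)$, the definition of $U_\theta$ reads
\begin{equation}\label{eq:W}
U_\theta=W_\theta^{(Q-2)/4},\qquad W_\theta(g)=\frac a{|P_\theta|^2},\qquad
P_\theta=\Bigl(a+\frac{|x-y|^2}4,\ t-w-\frac{[y,x]}2\Bigr)\in\R\times Z.
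\end{equation}
In particular, $U_\theta^2=W_\theta^{h-1}$, $U_\theta^p=W_\theta^h$, and
\begin{equation}\label{eq:decay}
W_\theta(g)\leq\frac a{a^2+\rho(\eta^{-1}g)^4}.
\end{equation}
Differentiating \eqref{eq:W}, we find
\begin{equation}\label{eq:omega}
\omega:=\nabla_\theta\log W_\theta\big|_{\theta=o}=D^{-1}\bigl(\rho^4-1,\ (1+s)x-J_tx,\ 2t\bigr).
\end{equation}
We call $u$ \emph{centered} if $\int_G|u|^p\omega\dd g=0$.

\begin{lemma}\label{Lem2.2}
If $u\in C_c^\infty(G)$ and $\norm u_p=1$, then $T_{\theta_0}^{-1}u$ is centered for some $\theta_0\in\Theta$.
\end{lemma}

\begin{proof}
The function $\Phi_u(\theta)=\int_G|u|^p\log W_\theta\dd g$ is smooth on $\Theta$. By \eqref{eq:decay},
\[
\Phi_u(\theta)\leq\min\{-\log a,\ \log a-\Psi(\eta)\},\qquad
\Psi(\eta)=4\int_G|u(g)|^p\log\rho(\eta^{-1}g)\dd g.
\]
Since $u$ is bounded and $\log\rho$ is locally integrable, $\Psi$ is bounded below. Since $u$ has compact support, $\Psi(\eta)\to\infty$ as $\eta\to\infty$. On the set $\{\Phi_u\geq-k\}$ we have $\Psi(\eta)-k\leq\log a\leq k$, so this set is compact. Thus $\Phi_u$ has a maximum point $\theta_0$.

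Let $\tilde u=T_{\theta_0}^{-1}u$, and define $\theta_0\theta$ by $T_{\theta_0\theta}=T_{\theta_0}T_\theta$. A change of variables shows that $\Phi_{\tilde u}(\theta)-\Phi_u(\theta_0\theta)$ is independent of $\theta$. Hence $\Phi_{\tilde u}$ is maximal at $o$, and its gradient $\int_G|\tilde u|^p\omega\dd g$ there is zero.
\end{proof}

Let $\Delta_G$ act on the variable $\eta=(y,w)$, and define on $\Theta$
\[
\cL=a^2\partial_a^2+(1-h)a\,\partial_a+a\,\Delta_G+a^2\Delta_w.
\]
This operator is elliptic and has no term of order zero. The only form of the maximum principle we use is that $\cL F\geq0$ at a local minimum of a $C^2$ function $F$.

\begin{lemma}\label{Lem2.3}
At each fixed $g\in G$,
\[
\cL U_\theta^p=0,\qquad \cL U_\theta^2=-(h-1)U_\theta^2.
\]
\end{lemma}

\begin{proof}
We show that $\cL W_\theta^\sigma=\sigma(\sigma-h)W_\theta^\sigma$ for all $\sigma$; the claims are the cases $\sigma=h$ and $\sigma=h-1$. Since $W_\theta(g)$ is a function of $a$ and $g^{-1}\eta$, and $\cL$ commutes with left translations in $\eta$, we may take $g=e$. Then
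\[
W_\theta=\frac aq,\qquad q=b^2+|w|^2,\qquad b=a+\frac{|y|^2}4.
\]
For a function $\varphi(b,w)$ we have $\nabla_G\varphi=\frac12(\varphi_by+\sum_k\varphi_{w_k}J_ky)$. By \eqref{eq:orth},
\[
|\nabla_G\varphi|^2=(b-a)|\nabla_{b,w}\varphi|^2,\qquad
\Delta_G\varphi=(b-a)\Delta_{b,w}\varphi+\frac m2\varphi_b,
\]
where $\nabla_{b,w}$ and $\Delta_{b,w}$ are the Euclidean operators on $\R^{1+n}$. Consequently
\[
\cL\varphi=a\bigl(b\,\Delta_{b,w}\varphi+(1-n)\varphi_b\bigr).
\]
For $\varphi=\log q$ this vanishes, because $\Delta_{b,w}\varphi=2(n-1)/q$ and $\varphi_b=2b/q$. Thus $\ell=\log W_\theta$ satisfies $\cL\ell=\cL\log a=-h$. Moreover,
\[
a^2(\partial_a\ell)^2+a|\nabla_G\ell|^2+a^2|\nabla_w\ell|^2
=\Bigl(1-\frac{2ab}q\Bigr)^2+\frac{4a(b-a)}q+\frac{4a^2|w|^2}{q^2}=1.
\]
The chain rule gives $\cL e^{\sigma\ell}=(\sigma^2-h\sigma)e^{\sigma\ell}$.
\end{proof}

The last lemma records crude bounds, uniform in $g$, on the Euclidean ball
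\[
B=\{\theta:|\theta-o|\leq1/(4Q)\}.
\]

\begin{lemma}\label{Lem2.4}
Let primes denote derivatives in $\theta$ along a fixed unit vector. For $\theta\in B$ and $0\leq\sigma\leq h$, the following bounds hold on all of $G$:
\begin{equation}\label{eq:bounds}
\tfrac12W_o^\sigma\leq W_\theta^\sigma\leq2W_o^\sigma,\qquad
|(W_\theta^\sigma)'|\leq4Q\,W_o^\sigma,\qquad
|(W_\theta^\sigma)''|\leq10Q^2\,W_o^\sigma.
\end{equation}
In addition, $\cL|\theta-o|^2<3Q$ on $B$.
\end{lemma}

\begin{proof}
Let $(a',y',w')$ be the unit vector, and note that $|\theta-o|\leq1/16$. By \eqref{eq:W},
\[
P_\theta'=(a',-w')-\tfrac12\bigl(\ip{y'}x,[y',x]\bigr)+\tfrac12\bigl(\ip{y'}y,0\bigr),\qquad
P_\theta''=\tfrac12(|y'|^2,0).
\]
By \eqref{eq:orth} and Bessel's inequality, the middle term of $P_\theta'$ has length at most $\sqrt s\,|y'|$. The Cauchy-Schwarz inequality and $|P_o|\geq1+s$ give $|P_\theta'|\leq\sqrt{1+s}+\frac1{32}\leq\frac{33}{32}|P_o|$. Hence $|P_\theta|\geq\frac9{10}|P_o|$ on $B$, and so
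\[
|P_\theta'|\leq\tfrac54|P_\theta|,\qquad |P_\theta''|\leq|P_\theta|,\qquad a^{-1}\leq\tfrac54.
\]
It follows that
\[
|(\log W_\theta)'|\leq\frac1a+\frac{2|P_\theta'|}{|P_\theta|}\leq4,\qquad
|(\log W_\theta)''|\leq\frac1{a^2}+\frac{2|P_\theta'|^2}{|P_\theta|^2}+\frac{2|P_\theta''|}{|P_\theta|}\leq8.
\]
Thus $\sigma|\log(W_\theta/W_o)|\leq\frac12<\log2$, which is the first bound in \eqref{eq:bounds}. The other two follow from the chain rule, since $4\sigma\leq2Q$ and $16\sigma^2+8\sigma\leq5Q^2$. Finally, as $m+n+1\leq Q$,
\[
\cL|\theta-o|^2=\bigl[2(n+1)a^2+2ma\bigr]+\Bigl[\frac n2a|y|^2+(Q-2)a(1-a)\Bigr]
\leq\frac{5Q}2+\frac Q8<3Q.\qedhere
\]
\end{proof}

\section{Global stability and extremals}\label{Sec3}

\begin{proposition}\label{Prop3.1}
Let $u\in C_c^\infty(G)$ be centered, with $\norm u_p=1$, and write $u=cU+v$ as in Lemma~\ref{Lem2.1}. Then $\Def(u)\geq10^{-6}Q^{-5}\,\cE(v)$.
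\end{proposition}

\begin{proof}
Since $U$ does not have compact support, $\cE(v)>0$. Put $f=u/U$, let $E$ and $N$ be as in \eqref{eq:ground}, and define the smooth functions
\[
M(\theta)=\int_GU_\theta^p|f|^p\dd g,\qquad
H=E+\kappa N-S_G\Bigl(1+\frac2p(M-1)\Bigr).
\]
Then $M(o)=1$ and $H(o)=\Def(u)$.

\smallskip
\emph{Step 1: $H$ is strictly superharmonic.}
By Lemma~\ref{Lem2.3}, $\cL M=\cL N=0$ and $\cL E=-(h-1)E$. Since $E(o)=\cE(u)-\kappa\cN(u)$, Lemmas~\ref{Lem2.4} and~\ref{Lem2.1} give
\begin{equation}\label{eq:super}
-\cL H=(h-1)E\geq\frac{h-1}2E(o)\geq\frac{h-1}{h+1}\cE(v)\geq\frac13\cE(v)\qquad\text{on }B.
\end{equation}

\emph{Step 2: $H$ is nonnegative up to an error of fourth order.}
For $\theta\in B$, consider the Taylor remainder
\[
K_\theta=U_\theta^p-U^p-h\ip{\theta-o}{\omega}U^p.
\]
By \eqref{eq:bounds}, $|K_\theta|\leq5Q^2|\theta-o|^2U^p$. The same bounds allow us to differentiate the identity $\int_GU_\theta^p\dd g=A$ under the integral sign, so $\int_GK_\theta\dd g=0$. Because $u$ is centered,
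\[
M(\theta)-1=\int_GK_\theta|f|^p\dd g=\int_GK_\theta\bigl(|f|^p-|c|^p\bigr)\dd g.
\]
H\"older's inequality applied to $cA=\int_GU^{p-1}u\dd g$ gives $\norm{cU}_p\leq1$. The segment from $cU$ to $u$ therefore lies in the unit ball of $L^p(G)$, and
\[
\int_G\bigl||u|^p-|cU|^p\bigr|\dd g
\leq p\int_0^1\!\!\int_G|cU+\tau v|^{p-1}|v|\dd g\dd\tau\leq4\norm v_p.
\]
Combining these estimates, we obtain
\begin{equation}\label{eq:M}
|M(\theta)-1|\leq20Q^2|\theta-o|^2\norm v_p.
\end{equation}
Since $2/p=1-1/h$ and $M^{-1/h}\geq1-(M-1)/h$ by convexity,
\[
M^{2/p}\geq M-\frac{M(M-1)}h=1+\frac2p(M-1)-\frac{(M-1)^2}h.
\]
Inequality \eqref{eq:FS} for $U_\theta f$ says that $E+\kappa N\geq S_GM^{2/p}$. With \eqref{eq:M} and $S_G\norm v_p^2\leq\cE(v)$, this gives
\begin{equation}\label{eq:lower}
H(\theta)\geq-\frac{S_G}h\bigl(M(\theta)-1\bigr)^2\geq-800Q^3|\theta-o|^4\,\cE(v)\qquad\text{on }B.
\end{equation}

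\emph{Step 3: the maximum principle.}
By \eqref{eq:super} and Lemma~\ref{Lem2.4}, the function
\[
F(\theta)=H(\theta)+\frac{\cE(v)}{9Q}|\theta-o|^2
\]
satisfies $\cL F<0$ on $B$. Let $r=1/(120Q^2)$. The minimum of $F$ over $\{|\theta-o|\leq r\}\subset B$ must be attained on the boundary sphere. By \eqref{eq:lower},
\[
\Def(u)=F(o)\geq\Bigl(\frac{r^2}{9Q}-800Q^3r^4\Bigr)\cE(v)=\frac{\cE(v)}{259200\,Q^5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1.1}]
Both sides of \eqref{eq:main} are continuous on $\dS(G)$, homogeneous of degree two, and invariant under the similarities. By density and Lemma~\ref{Lem2.2}, it is enough to treat centered $u\in C_c^\infty(G)$ with $\norm u_p=1$. For these, \eqref{eq:main} follows from Proposition~\ref{Prop3.1}, because $d(u)^2\leq\cE(u-cU)$.

By \eqref{eq:sharp}, $\Def$ vanishes on $\mathfrak M$. Conversely, suppose that $\Def(u)=0$ and $u\neq0$. By \eqref{eq:main}, some sequence $c_jU_{\theta_j}$ converges to $u$ in $\dS(G)$. The numbers $c_j$ are bounded. Along a subsequence, the convergence holds almost everywhere, $c_j\to c$, $a_j\to a\in[0,\infty]$ and $\eta_j\to\eta\in G\cup\{\infty\}$. If $a\in\{0,\infty\}$ or $\eta=\infty$, then \eqref{eq:decay} gives $U_{\theta_j}\to0$ almost everywhere, contrary to $u\neq0$. Thus $(a,\eta)\in\Theta$ and $u=cU_{(a,\eta)}\in\mathfrak M$.
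\end{proof}

The extremality \eqref{eq:sharp} enters Proposition~\ref{Prop3.1} only through the bound $E(o)\geq\frac2{h+1}\cE(v)$ in \eqref{eq:super}. Any positive constant would serve there, at the price of a smaller $r$ and a smaller stability constant. Such a constant exists because $\dS(G)$ embeds compactly in $L^2(G,D^{-1}\dd g)$ and $\kappa$ is the simple lowest eigenvalue of $\cE$ relative to $\cN$ \cite[Lemmas~2.1 and~3.2]{QYang}. The proposition then forces $v\to0$ along a centered minimizing sequence, so the argument also reproves \eqref{eq:sharp}.

\section{The linearized kernel}\label{Sec4}

\begin{proof}[Proof of Theorem~\ref{Thm1.2}]
By \eqref{eq:omega}, the functions in the statement are the linear combinations of the $m+n+1$ functions $U\omega_j$, and these are multiples of $\partial_{\theta_j}U_\theta|_{\theta=o}$. They are independent, as the constant and linear terms of the polynomials $D\omega_j$ show. Differentiating \eqref{eq:U} for $U_\theta$ shows that each $\psi=U\omega_j$ solves $-\Delta_G\psi=\mu_\star D^{-1}\psi$.

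To see that $\psi\in\dS(G)$, take $\chi\in C_c^\infty(G)$ equal to one near $e$, and let $\chi_R=\chi\circ\delta_{1/R}$. Since $U\leq\rho^{2-Q}$, we have $\int_GU^2|\nabla_G\chi_R|^2\dd g=O(R^{2-Q})$. Also $\omega$ is bounded, by Lemma~\ref{Lem2.4}, and $U^p$ is integrable. Thus \eqref{eq:parts} with $f=\chi_R-\chi_{R'}$ shows that $\chi_R\psi$ is Cauchy in $\dS(G)$ as $R\to\infty$. Its limit is $\psi$.

Now let $v\in\dS(G)$ be any solution. By density, $\cE(v,\cdot)=\mu_\star\cN(v,\cdot)$ on $\dS(G)$, and testing with $U$ gives $\cN(v,U)=0$. After subtracting a combination of the $U\omega_j$, we may assume that $\cN(v,U\omega_j)=0$ for all $j$. We must prove that $v=0$.

Put $f=v/U$, define $E$ and $N$ on $B$ by the integrals in \eqref{eq:ground}, and set
\[
I(\theta)=\int_GU_\theta^pf\dd g,\qquad F=E-m\Bigl(N-\frac{I^2}A\Bigr).
\]
We claim that
\begin{equation}\label{eq:claim}
F\geq0\ \text{ on }B,\qquad E(o)=\cE(v)-\kappa\cN(v).
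\end{equation}
These two statements hold for every $v\in\dS(G)$. For $v\in C_c^\infty(G)$ they follow from \eqref{eq:ground} and from Lemma~\ref{Lem2.1} applied to $T_\theta^{-1}(U_\theta f)$. In general, take $v_k\in C_c^\infty(G)$ converging to $v$, and let $f_k=v_k/U$. Then $f_k\to f$ in $L^2(U^p\dd g)$. By \eqref{eq:ground}, $\nabla_Gf_k$ is Cauchy in $L^2(U^2\dd g)$, so it converges there to the distributional gradient $\nabla_Gf$. Since $U_\theta/U$ is bounded for $\theta\in B$, \eqref{eq:claim} passes to the limit.

By \eqref{eq:bounds}, the functions $E$, $N$ and $I$ are $C^2$ near $o$ and may be differentiated under the integral sign. The orthogonality conditions on $v$ say that $I(o)=0$ and $\nabla_\theta I(o)=0$, so $\cL(I^2)(o)=0$. The equation for $v$ gives $E(o)=m\cN(v)=mN(o)$. Hence $F(o)=0$, and $o$ is a local minimum of $F$. By Lemma~\ref{Lem2.3},
\[
0\leq\cL F(o)=-(h-1)E(o)=-(h-1)m\,\cN(v).
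\]
Therefore $v=0$.
\end{proof}

The separation of variables in \cite{ZYang} also gives information on the eigenvalues above $\mu_\star$, which we have not tried to recover. In particular, it shows that the best constant in \eqref{eq:main} is at most $4/(Q+6)$. On the Heisenberg groups the order $1/Q$ is correct \cite{CLTW}. We do not know whether a lower bound of this order holds uniformly over all H-type groups.

\end{document}
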